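\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newcommand{\ot}{\otimes}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\title[Higher Schouten brackets]{The Gerstenhaber bracket as a sum of higher Schouten brackets for skew group algebras in any characteristic}
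\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the Gerstenhaber bracket on the Hochschild cohomology of $S(V)\# G$, for every finite group $G$ and every representation $V$ over any field. On the components indexed by elements that act semisimply, the bracket is the sum of a term from group cohomology, the Schouten bracket, and one higher Schouten bracket for each power of the characteristic. All of these higher terms occur. On the remaining components the orbifold Hochschild--Kostant--Rosenberg decomposition can fail. We identify the obstruction, and classify the linear transformations for which it always vanishes.
\end{abstract}
\maketitle

\section{Introduction}

We determine the Lie bracket on the Hochschild cohomology of the skew group algebra $S(V)\#G$ with no restriction on the characteristic $p$ of the ground field. In characteristic $0$, brackets were studied by Halbout and Tang \cite{HT} and by Shepler and Witherspoon \cite{SW1}. Negron and Witherspoon \cite{NW2} then proved that they are sums of projections of Schouten brackets. Their argument uses three facts that are lost when $p$ divides $|G|$: taking invariants is exact, each fixed space $V^g$ has a canonical complement, and the Koszul resolution has a $G$-invariant homotopy.

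The modular case is of interest in deformation theory, since $S(V)\#G$ then has deformations with no counterpart in characteristic $0$. Lawson and Shepler \cite{LS} classified the infinitesimal graded deformations for cyclic groups. Shepler and Witherspoon \cite{SW2} showed that brackets can be evaluated on twisted product resolutions, and illustrated this on a graded Hecke algebra. The resolution used here is of that type. The new ingredient is a homotopy for it, in closed form and in all degrees.

Our results are as follows. Put $T_g=S(V)\ot\W V^*$, with the Koszul differential defined by $1-g$, and put $T=\bigoplus_{g}T_g\,g$. Then $\HH^\bullet(S(V)\#G)$ is the hypercohomology $\coh^\bullet(G,T)$. Theorem~\ref{thm:general} gives the bracket of any two classes as a finite sum, written in terms of their representing cocycles. It involves no recursion and no comparison with the bar resolution.

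Call $g$ \emph{tame} if $V=V^g\oplus(1-g)V$, and \emph{wild} otherwise. Elements of order prime to $p$ are tame. For tame $g$, the cohomology of $T_g$ is a canonical direct summand $H_g$ of $T_g$. Let $\pr$ be the projection of $T$ onto the sum $H$ of these summands. The exact Koszul complex
\[
0\to\W^aV\to V\ot\W^{a-1}V\to\cdots\to S^aV\to0
\]
defines a class $\alpha_a\in\Ext^{a-1}_{kG}(S^aV,\W^aV)$. It converts the Taylor coefficient of order $a$ of one polyvector field into an $a$-form, which can be inserted into another. This defines a \emph{higher Schouten bracket} $\{\ ,\ \}_a$ on $\coh^\bullet(G,H)$, and $\{\ ,\ \}_1$ comes from the ordinary Schouten bracket. There is also a bracket $[\ ,\ ]_G$, defined by a twisted cup-one product of group cochains, in which no derivatives occur.

\medskip\noindent
\textbf{Theorem \ref{thm:main}.} \emph{For classes $X,Y$ in $\coh^\bullet(G,H)\subset\HH^\bullet(S(V)\#G)$,}
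\[
\pr[X,Y]=[X,Y]_G+\{X,Y\}_1+\{X,Y\}_p+\{X,Y\}_{p^2}+\cdots .
\]
\emph{The terms of index greater than $\dim V$ vanish.}
\medskip

When $p\nmid|G|$ this reduces to the formula of \cite{NW2} (Corollary~\ref{cor:nonmodular}). On the component of the identity, $[\ ,\ ]_G$ vanishes and no projection is needed. The Schouten formula holds on that component for all groups if and only if $\dim V<p$, and every term $\{\ ,\ \}_{p^j}$ is nonzero for some group (Corollary~\ref{cor:untwisted}, Proposition~\ref{prop:sharp}).

For wild $g$ our formula remains at the level of cochains. Section~\ref{sec:wild} explains why: $T_g$ cannot in general be replaced by its cohomology. This is possible exactly when a class $e_g\in\Ext^2_{kZ(g)}(V/(1-g)V,V^g)$ vanishes. As a result, the decomposition of Hochschild cohomology by fixed loci known in characteristic $0$ \cite{ACH,Far,GK} fails for the regular representation of every group of order divisible by $p$. Theorem~\ref{thm:class} determines, in terms of Jordan blocks, the elements $g$ for which $e_g$ vanishes in every finite group containing $g$. We do not attempt to compute the group cohomology that appears in these statements.

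Extensions between symmetric and exterior powers go back to Akin \cite{Akin}. A class closely related to $\alpha_p$ is central to Petrov's work on the de Rham complex \cite{Pet}. For other failures of the Hochschild--Kostant--Rosenberg theorem in characteristic $p$, see \cite{ABM,Mun}.

Throughout, $k$ is a field of characteristic $p\ge0$, $\ot=\ot_k$, and $V$ is a finite dimensional representation of a finite group $G$. Groups act on the left. If $p=0$, ``power of $p$'' means $1$. We use the Koszul sign rule, and write $\partial f=df-(-1)^{|f|}fd$ for a homogeneous map $f$ of complexes.

\section{Homotopy liftings and the Lie bracket}

\subsection{Brackets from a resolution}
We use the following form of a theorem of Volkov, which extends the method of \cite{NW1}. Signs are as in \cite[Section 6.3]{Wit}.

\begin{theorem}[\cite{Vol}]\label{thm:volkov}
Let $B$ be a $k$-algebra and $\mu:P\to B$ a projective bimodule resolution. Let $\Delta:P\to P\ot_BP$ be a chain map of bimodules with $(\mu\ot1)\Delta=1=(1\ot\mu)\Delta$. Let $X:P_m\to B$ and $Y:P_n\to B$ be cocycles. Suppose that $\psi_Y:P_\bullet\to P_{\bullet-n+1}$ is a bimodule map with
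\[
\partial\psi_Y=(Y\ot1-1\ot Y)\Delta,\qquad \mu\psi_Y=0,
\]
and that $\psi_X$ is such a map for $X$. Then $X\psi_Y-(-1)^{(m-1)(n-1)}Y\psi_X$ is a cocycle representing the Gerstenhaber bracket $[X,Y]$.
\end{theorem}

The map $\psi_Y$ is called a \emph{homotopy lifting} of $Y$.

\subsection{Skew group algebras}
Let $G$ act on an algebra $A$, and put $B=A\#G$. A $G$-equivariant $A$-bimodule $M$ gives a $B$-bimodule $M\ot kG$, with
\[
(ag)(r\ot h)(bg')=a\,({}^gr)\,({}^{gh}b)\ot ghg'.
\]
This functor is exact and takes $\ot_A$ to $\ot_B$. It is left adjoint to the functor that regards a $B$-bimodule as an $A$-bimodule with $G$ acting by conjugation.

Let $\mu:R\to A$ be a projective resolution in the category of equivariant bimodules, with an equivariant, coassociative and counital diagonal $\Delta:R\to R\ot_AR$. Then $P=R\ot kG$ is as in Theorem~\ref{thm:volkov}, and a cochain on $P$ is the same as an equivariant bimodule map $Y:R\to B$. Write $Y(r)=\sum_hY_h(r)h$ with $Y_h(r)\in A$, and $\Delta^{(2)}(r)=r_1\ot r_2\ot r_3$ for the iterated diagonal.

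\begin{lemma}\label{lem:lifting}
For $h\in G$, let $\phi^h:R\ot_AR\to R$ be $A$-bimodule maps raising degree by $1$, with
\[
\partial\phi^h=\mu\ot1-1\ot\mu,\qquad g\,\phi^h\,g^{-1}=\phi^{ghg^{-1}}.
\]
Then each cocycle $Y$ of degree $n$ has a homotopy lifting given on $R$ by
\[
\psi_Y(r)=\sum_h(-1)^{n|r_1|}\phi^h\big(r_1\ot Y_h(r_2)\,{}^hr_3\big)\ot h.
\]
\end{lemma}

\begin{proof}
Identify $P\ot_BP$ with $(R\ot_AR)\ot kG$, and define $\Phi(s\ot h)=\phi^h(s)\ot h$. This is a map of $A$-bimodules commuting with conjugation by $G$, and $\partial\Phi=\mu\ot1-1\ot\mu$. The displayed map is the restriction of $\Phi(1\ot Y\ot1)\Delta^{(2)}$ to $R$. By adjunction it extends uniquely to a $B$-bimodule map $\psi_Y$ on $P$. Since $Y$ is a cocycle,
\[
\partial\psi_Y=(\mu\ot1-1\ot\mu)(1\ot Y\ot1)\Delta^{(2)}=(Y\ot1-1\ot Y)\Delta
\]
on $R$, and hence on $P$. The image of $\psi_Y$ lies in positive degrees, so $\mu\psi_Y=0$.
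\end{proof}

Let $\eps:E\to k$ be the standard free $kG$-resolution. Thus $E_s$ has basis the tuples $(\ga_0,\dots,\ga_s)$ of group elements, $G$ acts diagonally, and $d$ is the alternating sum of omissions. We abbreviate $(\ga_i,\dots,\ga_j)$ to $\ga_{[i,j]}$. The diagonal of $E$ is $\Delta_E(\ga_{[0,s]})=\sum_i\ga_{[0,i]}\ot\ga_{[i,s]}$. Write $e*e'$ for the concatenation of tuples. The map
\begin{equation}\label{eq:phiE}
\phi_E(e\ot e')=(-1)^{|e|}\,e*e'\qquad\text{satisfies}\qquad\partial\phi_E=\eps\ot1-1\ot\eps,
\end{equation}
since all terms cancel except those in which $e$ or $e'$ has a single entry and that entry is omitted.

\section{Symmetric algebras}

From now on $A=S(V)$. In this section we construct the maps $\phi^h$.

\subsection{The Koszul resolution}
Let $K$ be the free graded commutative algebra on generators $x_v,z_v$ of degree $0$ and $\eta_v$ of degree $1$, each linear in $v\in V$, with $d\eta_v=x_v-z_v$. The algebra $A$ acts on the left through $x$ and on the right through $z$. This is the Koszul resolution $\mu:K\to A$.

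Similarly $K\ot_AK$ has even generators $x_v,y_v,z_v$ and odd generators $\theta_v,\zeta_v$, with $d\theta_v=x_v-y_v$ and $d\zeta_v=y_v-z_v$. The diagonal $\Delta_K$ is the algebra map fixing $x_v$ and $z_v$ and sending $\eta_v$ to $\theta_v+\zeta_v$. It is equivariant, coassociative and counital.

The change of variables $u_v=y_v-z_v$, $\eta_v=\theta_v+\zeta_v$ gives an equivariant identification
\begin{equation}\label{eq:split}
K\ot_AK=L\ot K,\qquad L=S(V)\ot\W V,
\end{equation}
where $L$ has generators $u_v,\zeta_v$ and $d\zeta_v=u_v$. Both actions of $A$ are on the factor $K$. Give $u_v$ and $\zeta_v$ weight $1$. Let $L^a$ be the part of $L$ of weight $a$, and $\eps_L$ the projection onto $L^0=k$. Under \eqref{eq:split}, the map $1\ot\mu$ becomes $\eps_L\ot1$, and $\mu\ot1$ becomes the $K$-algebra map
\[
\sigma:L\ot K\to K,\qquad\sigma(u_v)=x_v-z_v,\quad\sigma(\zeta_v)=\eta_v.
\]

We take $R=E\ot K$, with the diagonal action of $G$ and the tensor product of $\Delta_E$ and $\Delta_K$. Its terms are free equivariant bimodules.

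\subsection{Products of contractions}
A \emph{contraction} of $L$ is a weight preserving map $t$ of degree $1$ with $\partial t=1-\eps_L$. An ordered basis $v_1,v_2,\dots$ of $V$ defines one. For a nonconstant monomial $u^{\mathbf a}\zeta_I$, let $j$ be the least index that occurs in it, and put
\begin{equation}\label{eq:t}
t(u^{\mathbf a}\zeta_I)=\begin{cases}0&\text{if }j\in I,\\ (u^{\mathbf a}/u_j)\,\zeta_j\zeta_I&\text{if }j\notin I.\end{cases}
\end{equation}
In general no contraction is $G$-invariant. We use products of the conjugates of a contraction instead, in the manner of the twisting cochains of Toledo and Tong \cite{TT}.

\begin{definition}
A \emph{system of contractions} is a family of contractions $t_{\ga,h}$ of $L$, for $\ga,h\in G$, such that $g\,t_{\ga,h}\,g^{-1}=t_{g\ga,ghg^{-1}}$. We put
\[
t^h(\ga_0,\dots,\ga_r)=t_{\ga_0,h}\,t_{\ga_1,h}\cdots t_{\ga_r,h}.
\]
The system is \emph{adapted} if each $t_{\ga,h}$ preserves the subcomplex $S(V^h)\ot\W V^h$.
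\end{definition}

The simplest system is $t_{\ga,h}=\ga t\ga^{-1}$, with $t$ as in \eqref{eq:t}. To obtain an adapted one, let $t_{1,h}$ be the contraction \eqref{eq:t} for a basis containing a basis of $V^h$, and put $t_{\ga,h}=\ga\,t_{1,\ga^{-1}h\ga}\,\ga^{-1}$.

Contractions vanish in weight $0$, so the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\partial\big(t^h(e)\big)=t^h(de)\quad(e\in E_r,\ r\ge1),\qquad\partial\big(t^h(\ga_0)\big)=1-\eps_L.
\end{equation}
Define $\vartheta^h:E\ot L\to L$ by $\vartheta^h(e\ot l)=(-1)^{|e|}t^h(e)\,l$. Then \eqref{eq:leibniz} says that $\partial\vartheta^h=\eps\ot(1-\eps_L)$. Reordering factors and using \eqref{eq:split}, we identify $R\ot_AR$ with $E\ot E\ot L\ot K$.

\begin{lemma}\label{lem:phi}
For any system of contractions, the maps
\[
\phi^h=\phi_E\ot\sigma+(1_E\ot\sigma)(1_E\ot\vartheta^h\ot1_K)(\Delta_E\ot\eps\ot1_L\ot1_K)
\]
satisfy the hypotheses of Lemma~\ref{lem:lifting}.
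\end{lemma}

\begin{proof}
They are bimodule maps because $\vartheta^h$ does not involve the factor $K$. Equivariance follows from that of the system. By \eqref{eq:phiE} and the formula for $\partial\vartheta^h$,
\begin{align*}
\partial\phi^h&=(\eps\ot1-1\ot\eps)\ot\sigma+(1\ot\eps)\ot(\sigma-\eps_L\ot1)\\
&=(\eps\ot1)\ot\sigma-(1\ot\eps)\ot(\eps_L\ot1).
\end{align*}
The last expression is the map $\mu\ot1-1\ot\mu$ for $R$.
\end{proof}

\subsection{The classes $\alpha_a$}
For $a\ge1$ the complex $L^a$ is exact, with end terms $S^aV$ in degree $0$ and $\W^aV$ in degree $a$. Let
\[
\alpha_a\in\Ext^{a-1}_{kG}(S^aV,\W^aV)=\coh^{a-1}\big(G,\Hom(S^aV,\W^aV)\big)
\]
be its Yoneda class. In particular $\alpha_1$ is the identity of $V$.

\begin{lemma}\label{lem:yoneda}
Let $M$ be an exact complex of $kG$-modules in degrees $0,\dots,a$. For $\ga\in G$ let $t_\ga$ be a linear map of degree $1$ on $M$, with $\partial t_\ga=1$ and $gt_\ga g^{-1}=t_{g\ga}$. Then the Yoneda class of $M$ is represented by the cocycle $(\ga_0,\dots,\ga_{a-1})\mapsto t_{\ga_0}\cdots t_{\ga_{a-1}}\in\Hom(M_0,M_a)$.
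\end{lemma}

\begin{proof}
Consider the equivariant maps $E_r\ot M_0\to M_{r+1}$ sending $\ga_{[0,r]}\ot y$ to $t_{\ga_0}\cdots t_{\ga_r}y$. By the Leibniz rule they form a chain map from the projective resolution $E\ot M_0$ of $M_0$ to the resolution $M_{\geq1}$, lifting the identity. The last component of such a map represents the Yoneda class.
\end{proof}

\begin{lemma}\label{lem:primepower}
We have $\alpha_a=0$ unless $a$ is a power of $p$ and $a\le\dim V$.
\end{lemma}

\begin{proof}
If $a>\dim V$ then $\W^aV=0$. Let $0<i<a$. Multiplication $L^i\ot L^{a-i}\to L^a$ is a map of exact complexes in degrees $0,\dots,a$. Compute the class of the source by Lemma~\ref{lem:yoneda}, using the maps $\ga t\ga^{-1}\ot1$. A product of $a$ contractions is zero on $L^i$, so this class is zero. Hence $\alpha_a$ pulls back to zero along $S^iV\ot S^{a-i}V\to S^aV$.

The composite $S^aV\to S^iV\ot S^{a-i}V\to S^aV$ of comultiplication and multiplication is $\binom ai$. Therefore $\binom ai\alpha_a=0$. If $a$ is not a power of $p$, one of these binomial coefficients is nonzero in $k$.
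\end{proof}

\section{Group components and the circle product formula}

\subsection{Structure of the cochain complex}
Let
\[
T=\Hom_{A^e}(K,A\#G)=\bigoplus_{g\in G}T_g\,g,\qquad T_g=\Hom(\W V,A)=A\ot\W V^*.
\]
An element $X\in T_g$ is evaluated on $K$ by substituting $x_v=v$ and $z_v=gv$. The differential of $T_g$ is, up to sign, wedge product with the element $v\mapsto v-gv$ of $A\ot V^*$. Cochains on $R$ are equivariant maps $E\to T$. So, by Shapiro's lemma,
\begin{equation}\label{eq:sectors}
\HH^\bullet(A\#G)=\coh^\bullet(G,T)\cong\bigoplus_{[g]}\coh^\bullet(Z(g),T_g).
\end{equation}
Here the sum is over conjugacy classes, $Z(g)$ is the centralizer, and $\coh^\bullet$ denotes hypercohomology.

Let $\Omega=A\ot\W V$ be the algebra of differential forms. For $Y\in A\ot\W V^*$, and $w\in\W V$ with shuffle coproduct $w_1\ot w_2$, put
\[
Y\ip w=Y(w_1)\ot w_2\in\Omega.
\]
Let $I_g\subset A$ be the ideal generated by $(1-g)V$. Let $U_g\subset V^*$ be the annihilator of $V^g$, and $\omega_g$ a generator of its top exterior power. An element of $\W V$ lies in $\W V^g$ exactly when it is killed by contraction with $U_g$. Hence
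\begin{equation}\label{eq:contract}
(\omega_g\wedge\W V^*)\ip\W V\subset\W V^g.
\end{equation}

For a linear map $f:M\to M'$, let $\Kos(f)$ be the algebra $S(M')\ot\W M$ with the differential that extends $f$. Splitting $f$ as the sum of an isomorphism and a zero map, the K\"unneth formula shows that the natural map
\begin{equation}\label{eq:kos}
S(\coker f)\ot\W(\ker f)\longrightarrow\coh_\bullet(\Kos(f))
\end{equation}
is an isomorphism. This gives the standard description of the cohomology of $T_g$; compare \cite{Far,GK}.

\begin{proposition}\label{prop:Tg}
Up to a shift, $T_g\cong\Kos(1-g)\ot\W^{\dim V}V^*$ as complexes of $kZ(g)$-modules. The subspace $A\ot(\omega_g\wedge\W V^*)$ consists of cocycles, and it induces
\[
\coh^\bullet(T_g)\cong(A/I_g)\ot(\omega_g\wedge\W V^*).
\]
\end{proposition}

\begin{proof}
Contraction with a generator of $\W^{\dim V}V$ identifies $T_g$ with $\Omega$. It carries the differential to that of $\Kos(1-g)$, up to signs that depend only on degree and can be removed by rescaling. It carries $\omega_g\wedge\W V^*$ onto $\W V^g$. Now apply \eqref{eq:kos}.
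\end{proof}

Suppose $g$ is tame. Then $A=S(V^g)\oplus I_g$, so the inclusion of
\[
H_g=S(V^g)\ot(\omega_g\wedge\W V^*)
\]
in $T_g$ is a quasi-isomorphism. As in \cite{NW2}, the splitting $V=V^g\oplus(1-g)V$ defines a projection $\pr_g:T_g\to H_g$. It kills $I_g\ot\W V^*$, so it is a chain map. Put $H=\bigoplus_{g\text{ tame}}H_g\,g$, and let $\pr:T\to H$ be $\pr_g$ on tame components and zero on wild ones. This is an equivariant chain map. It identifies $\coh^\bullet(G,H)$ with the sum of the tame components in \eqref{eq:sectors}.

\subsection{The circle product formula}
Define the \emph{twisted Taylor expansion} to be the algebra map
\[
\tau_h:\Omega\to L\ot K,\qquad v\ot1\mapsto z_v+u_v,\quad1\ot v\mapsto\eta_v+\zeta_{hv-v}.
\]
Note that $\sigma\tau_h(f\ot w)=f(x)\,({}^hw)(\eta)$. Write $X(e;\kappa)$ for the value of a cochain $X$ on $e\ot\kappa\in E\ot K$, and $X_g(e)\in T_g$ for the components of $X(e;-)$. Contractions act on $L\ot K$ through the first factor.

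\begin{theorem}\label{thm:general}
Fix a system of contractions. For cochains $X,Y$ of degrees $m,n$ and for $w\in\W^{m+n-1-s}V$, put
\begin{align*}
(X\circ_GY)(\ga_{[0,s]};w)&=\sum_{h,\ i\le j}(-1)^{(n-1)i+(n-j+i)(s-j)}\,
X\Big(\ga_{[0,i]}*h\ga_{[j,s]}\,;\ \sigma\tau_h\big(Y_h(\ga_{[i,j]})\ip w\big)\Big)h,\\
(X\circ_VY)(\ga_{[0,s]};w)&=\sum_{h,\ i\le j}(-1)^{(n-1)j}\,
X\Big(\ga_{[0,i]}\,;\ \sigma\,t^h(\ga_{[i,j]})\,\tau_h\big(Y_h(\ga_{[j,s]})\ip w\big)\Big)h,
\end{align*}
where $h\in G$ and $0\le i\le j\le s$. Let $X\circ Y=X\circ_GY+X\circ_VY$. If $X$ and $Y$ are cocycles, then their Gerstenhaber bracket in $\HH^\bullet(S(V)\#G)$ is represented by the cocycle
\[
X\circ Y-(-1)^{(m-1)(n-1)}Y\circ X.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:volkov}, it is enough to show that $X\circ Y=X\psi_Y$ for the lifting given by Lemmas~\ref{lem:lifting} and~\ref{lem:phi}. Take $r=\ga_{[0,s]}\ot w(\eta)$, and write $e_1\ot e_2\ot e_3$ and $w_1\ot w_2\ot w_3$ for the iterated diagonals of its factors.

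The sign produced by applying $Y_h$ to $r_2$ and reordering is that of moving $e_2$ and $w_2$ to the front of $e_1e_2e_3w_1w_2w_3$. Moving $w_2$ past $w_1$ is absorbed by the graded cocommutativity of the shuffle coproduct. Since $|w_2|=n-|e_2|$, the remaining exponent is
\[
|e_1||e_2|+(n-|e_2|)(|e_1|+|e_3|)=n|e_1|+(n-|e_2|)|e_3|.
\]
In $K\ot_AK$, the value of $Y_h$ is written in the middle variables $y_v=z_v+u_v$. Each remaining factor $v$ of $w$ contributes $\theta_v+\zeta_{hv}=\eta_v+\zeta_{hv-v}$. Therefore the argument of $\phi^h$ in Lemma~\ref{lem:lifting}, with its sign, is
\[
\sum(-1)^{n|e_1|+(n-|e_2|)|e_3|}\ e_1\ot he_3\ot\tau_h\big(Y_h(e_2)\ip w\big).
\]

The first summand of $\phi^h$ concatenates $e_1$ and $he_3$, with sign $(-1)^{|e_1|}$. Applying $X$ gives $X\circ_GY$. The second summand vanishes unless $|e_3|=0$, in which case $e_1=\ga_{[0,j]}$ and $e_2=\ga_{[j,s]}$. It splits $e_1$ as $\ga_{[0,i]}\ot\ga_{[i,j]}$ and applies $\sigma\,t^h(\ga_{[i,j]})$, with sign $(-1)^i(-1)^{j-i}$. Applying $X$ gives $X\circ_VY$.
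\end{proof}

In each weight $a$ that is invertible in $k$, one may take every contraction to be $1/a$ times the derivation $u_v\mapsto\zeta_v$, $\zeta_v\mapsto0$. This map has square zero. With this choice, the terms of $X\circ_VY$ with $j>i$ involve only the parts of the Taylor expansion whose weight is divisible by $p$.

\section{Brackets}

\subsection{Higher Schouten brackets}
For $f\in A$, write $f(z+u)=\sum_aD_af$, where $D_af\in S^aV\ot A$ is the part of degree $a$ in $u$. A linear map $\beta:S^aV\to\W^aV$ then defines an operator on $\Omega$:
\[
d_\beta(f\ot w)=\sum f''\ot\big(\beta(f')\wedge w\big),\qquad\text{where }D_af=\sum f'\ot f''.
\]
Regard polyvector fields $X,Y\in A\ot\W V^*$ as $A$-linear functions on $\Omega$, and put
\[
(X\bullet_\beta Y)(w)=X\big(d_\beta(Y\ip w)\big),\qquad w\in\W V.
\]
When $\beta$ is the identity of $V$, the operator $d_\beta$ is the de Rham differential and we write $X\bullet Y$. In that case
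\[
\{X,Y\}=X\bullet Y-(-1)^{(|X|-1)(|Y|-1)}Y\bullet X
\]
is the Schouten bracket. This fixes our sign convention for it.

The map
\[
m_a:H\ot\Hom(S^aV,\W^aV)\ot H\to H,\qquad Xg\ot\beta\ot Yh\mapsto\pr\big((X\bullet_\beta Y)gh\big)
\]
is equivariant. Below, $\smile$ denotes the cup product of group cochains, $(b\smile c)(\ga_{[0,s]})=b(\ga_{[0,i]})\ot c(\ga_{[i,s]})$ for $b$ of degree $i$.

\begin{definition}
Let $X,Y\in\coh^\bullet(G,H)$ have total degrees $m,n$. If $X\in\coh^i(G,H^{m-i})$, put
\[
X\bullet_aY=(-1)^{(n-1)(i+a-1)}\,m_a(X\smile\alpha_a\smile Y),
\]
and extend linearly. The \emph{Schouten bracket of order $a$} is
\[
\{X,Y\}_a=X\bullet_aY-(-1)^{(m-1)(n-1)}Y\bullet_aX.
\]
\end{definition}

Thus $\{\ ,\ \}_a$ lowers polyvector degree by $a$ and raises group cohomological degree by $a-1$.

\subsection{Gerstenhaber brackets as higher Schouten brackets}

\begin{theorem}\label{thm:main}
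Let $X,Y$ be cocycles with values in $H$, of total degrees $m,n$. Then
\[
[X,Y]_G:=\pr\big(X\circ_GY-(-1)^{(m-1)(n-1)}Y\circ_GX\big)
\]
is a cocycle, and in cohomology
\[
\pr[X,Y]=[X,Y]_G+\sum_q\{X,Y\}_q,
\]
where $q$ runs over the powers $1,p,p^2,\dots$ of $p$ with $q\le\dim V$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with an adapted system. Fix a term of $X\circ_VY$, with indices $h,i,j$, and a component $X_g$ of $X$. Put $a=j-i+1$ and $\rho=Y_h(\ga_{[j,s]})\ip w$.

By \eqref{eq:contract} we have $\rho\in S(V^h)\ot\W V^h$. So no $\zeta$ occurs in $\tau_h(\rho)$, which is the ordinary Taylor expansion of the coefficients of $\rho$. Its part of order $b$ has first factor in $S^b(V^h)$. The operator $t^h(\ga_{[i,j]})$ sends this factor to $S^{b-a}(V^h)\ot\W^aV^h$, and in particular to zero if $b<a$.

Applying $\sigma$ and then $X_g$ replaces $u_v$ by $v-gv$ and $z_v$ by $gv$. For $v\in V^h$ we have
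\begin{equation}\label{eq:cong}
v-gv=v-ghv\in I_{gh}.
\end{equation}
Modulo $I_{gh}$, therefore, only the order $b=a$ contributes, and $z_v$ may be replaced by $v$. The term becomes
\[
(-1)^{(n-1)j}\big(X_g(\ga_{[0,i]})\bullet_\beta Y_h(\ga_{[j,s]})\big)(w)\,gh,\qquad\beta=t^h(\ga_{[i,j]})|_{S^aV}.
\]

Let $F_a$ be the module of functions $G\to\Hom(S^aV,\W^aV)$, with $G$ acting on the argument by conjugation. Extend $m_a$ from constant functions to $F_a$ by evaluating at the element $h$ that labels the last factor. This extension is equivariant. Define $\widetilde\alpha_a:E_{a-1}\to F_a$ by $\widetilde\alpha_a(e)(h)=t^h(e)|_{S^aV}$. Since $\pr$ kills $(I_{gh}\ot\W V^*)gh$, we have shown that
\begin{equation}\label{eq:reduced}
\pr(X\circ_VY)=\sum_{a\ge1}\sum_i(-1)^{(n-1)(i+a-1)}\,m_a(X^{(i)}\smile\widetilde\alpha_a\smile Y),
\end{equation}
where $X^{(i)}$ is the restriction of $X$ to $E_i$. The differential of $H$ is zero, so each $X^{(i)}$ and each $Y^{(i)}$ is a group cocycle.

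Apply Lemma~\ref{lem:yoneda} to $L^a\ot kG$, with $G$ acting on $kG$ by conjugation. Use first the maps $\bigoplus_ht_{\ga,h}$, and then the maps $\ga t\ga^{-1}\ot1$. The two resulting cocycles represent the same class. Taking diagonal entries is an equivariant map
\[
\Hom(S^aV\ot kG,\W^aV\ot kG)\to F_a,
\]
which sends them to $\widetilde\alpha_a$ and to a cocycle representing $\alpha_a$. Hence \eqref{eq:reduced} is a cocycle representing $\sum_aX\bullet_aY$.

The same holds with $X$ and $Y$ exchanged. Theorem~\ref{thm:general} now shows that $[X,Y]_G$ is a cocycle and that $\pr[X,Y]=[X,Y]_G+\sum_a\{X,Y\}_a$. Lemma~\ref{lem:primepower} removes all terms but those stated.
\end{proof}

\subsection{Corollaries: the nonmodular case, vanishing, and the identity component}
We first recover the main theorem of \cite{NW2}, in all nonmodular characteristics.

\begin{corollary}\label{cor:nonmodular}
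Suppose $|G|$ is invertible in $k$. For $X=\sum X_gg$ and $Y=\sum Y_hh$ in $\HH^\bullet(A\#G)=H^G$,
\[
[X,Y]=\sum_{g,h}\pr_{gh}\{X_g,Y_h\}\,gh.
\]
\end{corollary}

\begin{proof}
All elements are tame. The cocycles $X,Y$ vanish on $E_s$ for $s>0$, so $[X,Y]_G=0$. Also $\alpha_a=0$ for $a>1$. Thus $[X,Y]=\{X,Y\}_1$.

Reindexing gives $Y\bullet_1X=\sum_{g,h}\pr_{gh}(Y_{ghg^{-1}}\bullet X_g)gh$. The de Rham differential of $X_g\ip w$ lies in $A\ot\W V^g$. For $w'\in\W V^g$, invariance of $Y$ gives $Y_{ghg^{-1}}(w')={}^g(Y_h(w'))$. This is congruent to $Y_h(w')$ modulo $I_{gh}$, by \eqref{eq:cong}. So $Y_{ghg^{-1}}$ may be replaced by $Y_h$, and the formula follows.
\end{proof}

The next statement extends \cite[Proposition 8.4]{SW1}. It concerns the whole bracket, including its wild components.

\begin{corollary}
Let $X,Y\in\HH^\bullet(A\#G)$ be supported on conjugacy classes $C,C'$ of tame elements. If $U_g\cap U_h\neq0$ for all $g\in C$ and $h\in C'$, then $[X,Y]=0$.
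\end{corollary}

\begin{proof}
Use cocycles with values in $H$ and an adapted system. In both sums of Theorem~\ref{thm:general}, $X_g$ is evaluated on elements of $K$ whose exterior part lies in $\W V^h$. The restriction of $\omega_g$ to $V^h$ is zero when $U_g\cap U_h\ne0$. So $X\circ Y=0$, and likewise $Y\circ X=0$.
\end{proof}

\begin{corollary}\label{cor:untwisted}
On the component $\coh^\bullet(G,A\ot\W V^*)$ of the identity,
\[
[X,Y]=\{X,Y\}_1+\{X,Y\}_p+\{X,Y\}_{p^2}+\cdots.
\]
If $\dim V<p$, then $[X,Y]=\{X,Y\}_1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:general} the bracket lies in the same component, on which $\pr$ is the identity. We must show that $[X,Y]_G$ is a coboundary. This is Steenrod's argument for cup-one products \cite{St}.

Let $c$ be the graded flip of $E\ot E$, and put
\[
D=(\phi_E\ot1)(1\ot c)\Delta_E^{(2)}:E\to E\ot E.
\]
By \eqref{eq:phiE}, $\partial D=c\Delta_E-\Delta_E$. So $\partial(D+cD)=0$. Since $E$ is projective and $E\ot E$ is exact in positive degrees, $D+cD=\partial D'$ for some equivariant map $D'$.

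The cocycles $X,Y$ factor through $E\ot\Omega$, where $\Omega=K/(x_v-z_v)$ has zero differential and a graded cocommutative coproduct $\Delta_\Omega$ over $A$. With the middle factors interchanged by the sign rule, the first formula of Theorem~\ref{thm:general} reads
\[
X\circ_GY=(-1)^n(X\ot Y)(D\ot\Delta_\Omega).
\]
By cocommutativity, $Y\circ_GX=(-1)^{m+mn}(X\ot Y)(cD\ot\Delta_\Omega)$. Hence
\[
[X,Y]_G=(-1)^n(X\ot Y)(\partial D'\ot\Delta_\Omega),
\]
which is a coboundary.
\end{proof}

None of the higher terms can be omitted.

\begin{proposition}\label{prop:sharp}
Let $p>0$ and $q=p^j$ with $j\ge1$. Let $G=(\mathbb Z/p)^j$ permute a basis $v_1,\dots,v_q$ of $V$ simply transitively. Put $f=v_1\cdots v_q\in\HH^0(A\#G)$ and $\pi=v_1^*\wedge\cdots\wedge v_q^*\in\HH^q(A\#G)$. Then the component of $[\pi,f]$ in $\coh^{q-1}(G,A)$ is $\{\pi,f\}_q$, and it is nonzero.
\end{proposition}

\begin{proof}
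Both $f$ and $\pi$ are invariant, because a $p$-group has no nontrivial characters over $k$. The term $\{\pi,f\}_a$ has polyvector degree $q-a$, which gives the first claim. We have $f\bullet_q\pi=0$ and $D_qf=f\ot1$. So $\{\pi,f\}_q=\pm\,\pi\,\alpha_q\,f$, which lies in the summand $\coh^{q-1}(G,k)$ of $\coh^{q-1}(G,A)$.

This is the class of the subcomplex of $L^q$ spanned by the monomials in which each index occurs exactly once. That subcomplex is the augmented chain complex of a simplex with vertex set $G$. The boundary of the simplex is the sphere of the reduced regular real representation, so the class is, up to sign, the mod $p$ Euler class of that representation. For $p=2$ this is the product of all nonzero elements of $\coh^1(G,\mathbb F_2)$. For odd $p$ it is, up to sign, the product of the Bocksteins of the nonzero elements of $\coh^1(G,\mathbb F_p)$, one from each pair $\pm\chi$. In both cases it is a product of nonzero elements of a polynomial subring.
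\end{proof}

Adding trivial summands to $V$ does not affect this computation. So the bound $\dim V<p$ in Corollary~\ref{cor:untwisted} is sharp.

\section{(Non)formality of the wild components}\label{sec:wild}

\subsection{An example}
In characteristic $0$, two classes supported on elements that act nontrivially, and of least possible degree in their components, have bracket zero \cite{NW2}. This fails for wild elements.

\begin{example}
Let $p$ be odd, and let $G=\langle g\rangle$ have order $p$. Let it act on $V=kv_1\oplus kv_2$ by $gv_1=v_1$ and $gv_2=v_1+v_2$. The formulas
\[
X(g^i)=v_2^*\,g,\quad X(g^i,g^j)=0,\qquad Y(g^i)=(v_2+iv_1)v_2^*\,g,\quad Y(g^i,g^j)=(i-j)g
\]
define cocycles of degree $1=\operatorname{codim}V^g$. Evaluate the four sums of Theorem~\ref{thm:general} at $s=0$, $\ga_0=1$ and $w=v_2$. We find
\[
X\circ_GY\mapsto0,\qquad X\circ_VY\mapsto g^2,\qquad Y\circ_GX\mapsto-g^2,\qquad Y\circ_VX\mapsto0.
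\]
So the bracket takes the value $2g^2$. Every coboundary takes a value in $v_1(A\#G)$ there. Hence $[X,Y]\ne0$.
\end{example}

\subsection{The obstruction}
Put $N=g-1$ and $V_g=V/NV$. Let $e_g\in\Ext^2_{kZ(g)}(V_g,V^g)$ be the class of
\begin{equation}\label{eq:eg}
0\to V^g\to V\xrightarrow{N}V\to V_g\to0.
\end{equation}
A complex of $kZ(g)$-modules is \emph{formal} if it is isomorphic to its cohomology in the derived category. We grade $T$ internally by giving $V$ degree $1$ and $V^*$ degree $-1$.

\begin{theorem}\label{thm:formal}
The complex $T_g$ of $kZ(g)$-modules is formal if and only if $e_g=0$. If $e_g=0$ for all $g$, there are isomorphisms of graded vector spaces
\begin{equation}\label{eq:hkr}
\HH^m(A\#G)\cong\bigoplus_{[g]}\ \bigoplus_{i+j=m}\coh^i\Big(Z(g),\ S(V_g)\ot\big(\omega_g\wedge\W^{j-\operatorname{codim}V^g}V^*\big)\Big).
\end{equation}
If $p$ divides $|G|$ and $V=kG$, there is no such isomorphism for any $m>\dim V$.
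\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Tg} we may replace $T_g$ by $\Kos(N)$. A direct summand of a formal complex is formal. The part of $\Kos(N)$ of weight $1$ is $V\xrightarrow{N}V$, which is formal only if $e_g=0$.

Conversely, suppose $e_g=0$. By Yoneda's description of $\Ext^2$, a chain of morphisms of $2$-extensions joins \eqref{eq:eg} to the $2$-extension whose middle map is $0:V^g\to V_g$. By \eqref{eq:kos}, each of these morphisms induces an equivariant, weight preserving quasi-isomorphism between the Koszul complexes of the middle maps. The last of these complexes has zero differential. So $T_g$ is formal, and \eqref{eq:hkr} follows from \eqref{eq:sectors}.

For the last claim, the hypercohomology spectral sequence bounds the dimension of each summand of \eqref{eq:sectors}, in each internal degree, by that of the corresponding summand of \eqref{eq:hkr}. These dimensions are finite, so one strict inequality suffices. Take $g$ of order $p$ and internal degree $1-\dim V$, which corresponds to weight $1$. There $T_g$ consists of two injective modules, in degrees $\dim V-1$ and $\dim V$. Its hypercohomology vanishes for $m>\dim V$. On the other hand, $V_g\ot\W^{\dim V}V^*$ is a sum of copies of $k[Z(g)/\langle g\rangle]$. By Shapiro's lemma it has nonzero cohomology in every degree.
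\end{proof}

\subsection{Elements for which the obstruction always vanishes}

\begin{lemma}\label{lem:splice}
Let a group $Z$ act on $V$, commuting with $N$. The class of \eqref{eq:eg} vanishes over $Z$ if and only if there are a $kZ$-module $M$, a surjection $\varpi:M\to V$ and an isomorphism $\iota:V\to\varpi^{-1}(NV)$ of $kZ$-modules, with $\varpi\iota=N$.

In that case, suppose $a,b\in kZ$ satisfy $aV\subset NV$ and $bV^g=0$. Then $bN^{-1}a$ is a well defined endomorphism of $V$, and $ba$ acts on $M$ as $\iota\,(bN^{-1}a)\,\varpi$.
\end{lemma}

\begin{proof}
The class is the image of the extension $0\to V^g\to V\to NV\to0$ under the connecting map $\Ext^1(NV,V^g)\to\Ext^2(V_g,V^g)$. It vanishes exactly when this extension is restricted from an extension $M$ of $V$ by $V^g$. This is the first claim.

For $y\in M$ we have $\varpi(ay)\in NV$. So $ay=\iota(y')$ with $Ny'=a\varpi(y)$, and $bay=\iota(by')$.
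\end{proof}

\begin{theorem}\label{thm:class}
Let $p>0$, and let $g\in\mathrm{GL}(V)$ have finite order. Then $e_g=0$ for every finite subgroup of $\mathrm{GL}(V)$ containing $g$ if and only if the Jordan blocks of $g$ with eigenvalue $1$ satisfy one of the following:
\begin{enumerate}
\item all have size $1$, that is, $g$ is tame;
\item there is exactly one, its size is $2$, and $p\ne2$;
\item one has size $m\ge3$ with $p\nmid m$, and all others have size $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The Fitting decomposition of $N$ is preserved by its centralizer, so we may assume $N$ is nilpotent. In case (1) we then have $N=0$ and $e_g=0$. In the other cases write $V=(k[N]/N^m)v\oplus W$ with $NW=0$, where $p\nmid m$, and $W=0$ if $m=2$. Put
\[
M=(k[N]/N^{m+1})\tilde v\ \oplus\ (k[N]/N^2)\ot W.
\]
The kernel of $N$ on $M$ is contained in $NM$, and the quotient by this kernel is $V$. Let $\varpi$ be the quotient map, and let $\iota$ be induced by $N$. By Lemma~\ref{lem:splice} it suffices to lift the action of $\operatorname{Aut}_{k[N]}(V)$ to a $k[N]$-linear action on $M$.

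First consider the central subgroup $C=(k[N]/N^m)^\times$. For a unit $f$ of $k[N]/N^{m+1}$, let $\lambda(f)$ be the coefficient of $N^{m-1}$ in $f'/f$. This is a homomorphism to $k$, and $\lambda(1+cN^m)=mc$. So $\ker\lambda$ maps isomorphically to $C$, which lifts the action of $C$. If $W=0$ we are done.

Now let $m\ge3$, and let $Q$ be the group of automorphisms that fix $v$ modulo $V^g=kN^{m-1}v\oplus W$. Then $\operatorname{Aut}_{k[N]}(V)=CQ$ and $C\cap Q=1+kN^{m-1}$. Identify the $Q$-stable subspace $kv\oplus kN^{m-1}v\oplus W$ with
\[
M_0=k\tilde v\oplus kN^{m-1}\tilde v\oplus W.
\]
For $\varphi\in Q$, let $\tilde\varphi$ be the $k[N]$-linear endomorphism of $M$ that agrees with $\varphi$ on $\tilde v$ and $W$. It is well defined because $N^2$ kills $kN^{m-1}\tilde v\oplus W$. Since $m-1\ge2$, it fixes $N^{m-1}\tilde v$, so it agrees with $\varphi$ on $M_0$. As $M_0$ generates $M$, the map $\varphi\mapsto\tilde\varphi$ is a homomorphism. Finally $\lambda(1+cN^{m-1})=0$ when $m\ge3$. So the lifts of $C$ and $Q$ agree on $C\cap Q$. They commute, and so define the required action.

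\emph{Necessity.} If (1)--(3) all fail, then $V$ has a $k[g]$-direct summand of one of the three types below. In each case we find a finite group $Z$ of automorphisms of the summand, commuting with $g$, over which its class is nonzero. Extend $Z$ by the identity on a $g$-stable complement. Then $\langle g\rangle Z$ is a finite group for which $e_g\ne0$. So we may replace $V$ by the summand. Suppose, for a contradiction, that $M,\varpi,\iota$ exist as in Lemma~\ref{lem:splice}. If $1+a\in Z$, write $\hat a\in kZ$ for this group element minus the identity.

(a) \emph{One block, of size $m=pl$.} Let $Z$ be generated by $1+a$ with $a=N^l$. Then $\hat a^{p-1}\hat a=0$ in $kZ$. The lemma gives $0=a^{p-1}N^{-1}a=N^{m-1}$, which is false.

(b) \emph{Two blocks, of sizes $m\ge m'\ge2$, with generators $v,v'$.} Define $k[N]$-linear maps by
\[
av=N^{m'-1}v',\quad av'=0,\qquad bv=0,\quad bv'=N^{m-m'+1}v.
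\]
All products of two of these maps vanish, so $1+a$ and $1+b$ generate a finite abelian group $Z$. Both maps kill $V^g$ and have image in $NV$. From $\hat b\hat a=\hat a\hat b$ we get $bN^{-1}a=aN^{-1}b$. But the left side sends $v$ to $N^{m-1}v$, and the right side sends it to $0$.

(c) \emph{Blocks of sizes $2$ and $1$, with generators $v,v'$, and $p\neq2$.} Define $k[N]$-linear maps by
\[
av=v',\quad av'=0,\qquad bv=0,\quad bv'=Nv.
\]
The group $Z$ generated by $1+a$ and $1+b$ has order $p^3$, with center generated by $1+N$. In $kZ$,
\begin{equation}\label{eq:heis}
\hat b\hat a-\hat a\hat b=(1+\hat a)(1+\hat b)\hat N.
\end{equation}
Choose $y\in M$ with $\varpi(y)=v$, and put $y'=\hat ay$. The lemma gives
\[
\hat Ny'=\hat a\hat Ny=\iota(v'),\qquad\hat a\hat by'=\iota(v').
\]
Also $\hat ay'\in\ker\varpi=\iota(V^g)$, so $\hat b\hat ay'\in k\,\iota(Nv)$. Applying \eqref{eq:heis} to $y'$ gives $-\iota(v')\equiv\iota(v')$ modulo $k\,\iota(Nv)$. This is false since $p\neq2$.
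\end{proof}

In particular, \eqref{eq:hkr} holds for every finite group when $\dim V\le2$ and $p\ne2$. It also holds for $\mathrm{SL}_2(\mathbb F_q)$ acting on $S^d(k^2)$, where $\mathbb F_q\subset k$ and $d\le p-2$, since every wild element then acts by a single Jordan block of size $d+1$. In contrast, whenever $p>0$ and $\dim V\ge3$, every transvection lies in a finite group for which its component is not formal.

\end{document}
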